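\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LP}{\mathcal{LP}^{+}}

\title[Hadamard multipliers and total nonnegativity]{Hadamard multipliers, total nonnegativity, and P\'olya frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15B48; Secondary 15A15, 26C10, 30C15}
\keywords{Hadamard core, totally nonnegative matrices, multiplier sequences,
P\'olya frequency sequences, Laguerre--P\'olya class}

\begin{document}

\begin{abstract}
The Hadamard core consists of the matrices whose entrywise product with
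every totally nonnegative matrix is totally nonnegative. We determine it
in all sizes: a matrix lies in the core if and only if this holds for its
products with the totally nonnegative \((0,1)\)-matrices. More precisely,
each submatrix of order \(k\ge2\) has to satisfy \(2^{k-2}\) explicit
determinantal inequalities. This solves a problem of Crans, Fallat, and
Johnson, who treated matrices with at most three rows or columns. We also
solve the corresponding problem of Sokal for P\'olya frequency sequences.
As conjectured by Katkova and Vishnyakova, a multiplier of these sequences
is either geometric or has all remainders of its generating series in the
Laguerre--P\'olya class, and conversely. For the Gaussian kernel the two
criteria give two different sharp thresholds.
\end{abstract}

\maketitle

\section{Introduction}
A real matrix is \emph{totally nonnegative} (TN) if all its minors are
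nonnegative. Ordinary matrix multiplication preserves this property, but
the Hadamard product \(A\circ B=(a_{pq}b_{pq})\) does not. For instance,
\begin{equation}\label{eq:W3}
\begin{pmatrix}1&1&1\\1&1&1\\0&1&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&1&0\\1&1&1\\1&1&1\end{pmatrix}
\end{equation}
are TN, while their Hadamard product has determinant \(-1\). One is thus
led to ask which matrices act on the TN matrices in the way that the
multiplier sequences of P\'olya and Schur \cite{PS} act on real-rooted
polynomials.

The \emph{Hadamard core} is the set of matrices \(A\) such that
\(A\circ B\) is TN for every TN matrix \(B\) of the same size. Following
work of Markham \cite{Markham} and of Garloff and Wagner \cite{GW} on
classes closed under the Hadamard product, Crans, Fallat, and Johnson
\cite{CFJ} introduced the core and characterized it for matrices with at
most three rows or columns. In particular, a \(3\times3\) matrix lies in
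the core exactly when its products with the two matrices \eqref{eq:W3}
are TN. They left open all larger sizes, starting with \(4\times4\), and
with them the question whether finitely many test matrices suffice; see
also \cite[Chapter~8]{FJ}. The later papers \cite{FJS,FMS} concentrate on
Hadamard powers.

For \(1\le i<k\), let
\[
E_i=I_{i-1}\oplus\begin{pmatrix}1&1\\1&1\end{pmatrix}\oplus I_{k-i-1},
\]
and let \(\W_k\) be the set of ordinary matrix products of
\(E_1,\dots,E_{k-1}\), each used once, in any order. Put \(\W_1=\{(1)\}\).
For \(k\ge2\), the set \(\W_k\) consists of \(2^{k-2}\) TN
\((0,1)\)-matrices, and \(\W_3\) is the pair \eqref{eq:W3}. Our first
theorem describes the core in every size.

\begin{theorem}[The Hadamard core]\label{thm:core}
For a real \(m\times n\) matrix \(A\), the following are equivalent.
\begin{enumerate}
\item[(i)] \(A\) lies in the Hadamard core.
\item[(ii)] \(A\circ W\) is TN for every TN \((0,1)\)-matrix \(W\) of size
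\(m\times n\).
\item[(iii)] \(\det(X\circ W)\ge0\) for every \(k\ge1\), every
\(k\times k\) submatrix \(X\) of \(A\), and every \(W\in\W_k\).
\end{enumerate}
\end{theorem}

No member of \(\W_k\) can be dropped from (iii)
(Proposition~\ref{prop:sharp}). If \(A\) has positive entries, only
submatrices with consecutive rows and columns are needed
(Corollary~\ref{cor:contig}).

Our second theorem concerns triangular Toeplitz matrices. A sequence
\(b=(b_k)_{k\ge0}\) is a \emph{P\'olya frequency} (PF) sequence if
\((b_{q-p})_{p,q\ge0}\) is TN, where \(b_k=0\) for \(k<0\). Call
\(\lambda=(\lambda_k)_{k\ge0}\) a \emph{PF multiplier} if
\(\lambda\circ b=(\lambda_kb_k)_{k\ge0}\) is PF for every PF sequence
\(b\). Wagner \cite{Wagner} showed that PF sequences interpolated by
polynomials are closed under this product, but general PF sequences are
not. Sokal asked for a description of all PF multipliers. Katkova and
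Vishnyakova \cite{KV1} answered the question when the generating function
of \(\lambda\) has a pole and when \(\lambda\) has at most four nonzero
terms, and they conjectured the answer in the remaining case; see also
\cite{KV2}. We prove their conjecture. Let \(\LP\) denote the class of
entire functions that are locally uniform limits of real-rooted
polynomials with nonnegative coefficients, including the zero function.

\begin{theorem}[PF multipliers]\label{thm:pf}
A sequence \(\lambda\) is a PF multiplier if and only if either
\(\lambda_k=C\beta^k\) for some \(C,\beta>0\) and all \(k\ge0\), or
\begin{equation}\label{eq:rem}
\sum_{k\ge l}\lambda_kz^k\in\LP\qquad\text{for every }l\ge0.
\end{equation}
\end{theorem}

A related result is the recent extension of Wagner's theorem to weighted
Euler transforms by Cheng and Xin \cite{CX}. They regard one factor of a
termwise product as a diagonal operator, test this operator on a single
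polynomial by means of the Br\"and\'en--Ottergren theorem \cite{BO}, and
obtain closure under products by composing operators. They then reach a
larger cone by expanding bilinearly in its generators. Our proofs also involve
tests and linear expansion, but no analogue of \cite{BO} is available for our two problems, and
the main work is to prove the test criteria.

For Theorem~\ref{thm:core}, we write \(B\) as a composition of elementary
row operations and expand \(\det(A\circ B)\) linearly at each step. This
reduces the problem to matrices \(B\) with two equal adjacent rows. An
inequality between minors allows us to cut such a matrix into two blocks.
Each block can then be absorbed into \(A\), which produces a multiplier of
smaller order. For Theorem~\ref{thm:pf}, composition with a classical
multiplier sequence makes \(\lambda\) finite. The remaining ingredient is
that the ratios \(b_{k+1}/b_k\) of a PF sequence form a convex sequence.

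Although the two criteria look alike, they differ on Toeplitz matrices.
Katkova, Lobova, and Vishnyakova \cite{KLV} proved that there is a constant
\(q_\infty=3.2336\ldots\) such that, for \(q>1\),
\begin{equation}\label{eq:theta}
\sum_{k\ge0}q^{-k^2/2}z^k\in\LP\iff q\ge q_\infty.
\end{equation}
Let \(q_*=3.3829\ldots\) be the real root of \(q^3-3q^2-q-1\).

\begin{theorem}[The Gaussian kernel]\label{thm:gauss}
Let \(q>1\).
\begin{enumerate}
\item[(a)] The sequence \((q^{-k^2/2})_{k\ge0}\) is a PF multiplier if and
only if \(q\ge q_\infty\).
\item[(b)] The matrices \(G_n=(q^{-(i-j)^2/2})_{i,j=1}^n\) lie in the
Hadamard core for all \(n\) if and only if \(q\ge q_*\).
\end{enumerate}
\end{theorem}

Part (a) sharpens a sufficient condition from \cite{KV2}, which has the
constant \(3.503\).

Section~\ref{sec:tests} sets up the test matrices and the inequality
between minors. Theorem~\ref{thm:core} is proved in Section~\ref{sec:core}
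and Theorem~\ref{thm:pf} in Section~\ref{sec:pf}.
Section~\ref{sec:gauss} treats the Gaussian kernel.

\section{Test matrices and an inequality between minors}\label{sec:tests}

Write \(C[R|S]\) for the submatrix of \(C\) with rows \(R\) and columns
\(S\), both in increasing order. A submatrix is \emph{contiguous} if its
rows and its columns are consecutive. A minor of an \(n\times n\) matrix is
\emph{proper} if its order is less than \(n\). A matrix is \emph{totally
positive} (TP) if all its minors are positive. We use the following
standard facts; see \cite{FJ,Pinkus}.
\begin{enumerate}
\item[(T1)] Products and direct sums of TN matrices are TN. A TN matrix
stays TN if we insert a zero row or column, or a copy of a row next to that
row.
\item[(T2)] (Whitney) TP matrices are dense among the TN matrices of any
given size.
\item[(T3)] (Loewner--Whitney) A nonsingular TN matrix can be written as
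\(L_1\cdots L_sD\), where \(D\) is diagonal with positive diagonal entries
and each \(L_\nu\) differs from the identity in a single positive entry
adjacent to the main diagonal.
\item[(T4)] (Fekete) If all contiguous minors of order at most \(k\) are
positive, then so are all minors of order at most \(k\).
\end{enumerate}

\subsection{The test matrices}
Let \(W=(w_{pq})\in\W_k\). It is TN by (T1). Expand the product defining
\(W\) as a sum over paths of indices. A path can move between \(i\) and
\(i+1\) only at the factor \(E_i\), hence at most once. It follows that
\(W\) is a \((0,1)\)-matrix with ones on the three central diagonals. For
\(p<q\), we have \(w_{pq}=1\) exactly when \(E_p,\dots,E_{q-1}\) occur in
this order from left to right, and \(w_{qp}=1\) exactly when they occur in
the opposite order. Thus exactly one of \(w_{p,p+2}\) and \(w_{p+2,p}\)
equals \(1\). These \(k-2\) choices are independent and determine \(W\).
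The set \(\W_k\) is closed under transposition.

For square matrices \(T,U\) of orders \(i\) and \(n-i\), put
\[
T\diamond U=E_i\,(T\oplus U).
\]
Rows \(i\) and \(i+1\) of this matrix both consist of the last row of \(T\)
followed by the first row of \(U\). Its other rows are those of
\(T\oplus U\). If \(T\) and \(U\) are TN, then so is \(T\diamond U\). If
\(T\in\W_i\) and \(U\in\W_{n-i}\), then \(T\diamond U\in\W_n\).

Given \(1\le i<n\), we put
\[
I=\{1,\dots,i\},\qquad J=\{i+1,\dots,n\},
\]
and let \(I'\) and \(J'\) be the images of \(I\) and \(J\) under the
transposition of \(i\) and \(i+1\). For any \(n\times n\) matrix \(A\), the
Laplace expansion of \(\det(A\circ(T\diamond U))\) along the columns \(I\)
has at most two nonzero terms:
\begin{equation}\label{eq:glue}
\begin{split}
\det\bigl(A\circ(T\diamond U)\bigr)
={}&\det(A[I|I]\circ T)\,\det(A[J|J]\circ U)\\
&-\det(A[I'|I]\circ T)\,\det(A[J'|J]\circ U).
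\end{split}
\end{equation}

\subsection{The first two terms of a Laplace expansion}
The next lemma is related to the inequalities for products of minors in
\cite{Skandera}. What matters here is that the sign of the determinant is
not assumed.

\begin{lemma}\label{lem:cut}
Let \(C\) be an \(n\times n\) matrix whose proper minors are nonnegative,
and let \(1\le i<n\). Put
\[
P=\det C[I|I],\quad P'=\det C[I'|I],\quad
Q=\det C[J|J],\quad Q'=\det C[J'|J],
\]
and let \(M_0\) be the principal minor omitting the indices \(i\) and
\(i+1\), with \(M_0=1\) if \(n=2\). If \(PQ\ge P'Q'>0\) and \(M_0>0\), then
\(\det C\ge0\).
\end{lemma}

\begin{proof}
Let \(M_{p,q}\) be the minor omitting row \(p\) and column \(q\). We claim
that
\begin{equation}\label{eq:two}
Q'M_{i,i}\ge QM_{i+1,i},\qquad P'M_{i+1,i+1}\ge PM_{i,i+1}.
\end{equation}
The second inequality follows from the first by reversing the order of the
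rows and of the columns. The first involves only the matrix obtained from
\(C\) by deleting column \(i\). This \(n\times(n-1)\) matrix is TN, so by
(T2) we may assume that it is TP.

Abbreviate \(\det C[R|S]\) to \([R|S]\), and denote unions by commas. For
\(1\le k\le i\), put
\[
R_k=\{k,\dots,n\}\setminus\{i,i+1\},\qquad
S_k=\{k,\dots,n\}\setminus\{i\},\qquad
\rho_k=\frac{[R_k,i+1|S_k]}{[R_k,i|S_k]}.
\]
Let \(k<i\), \(R=R_{k+1}\), and \(S=S_{k+1}\). The three-term Pl\"ucker
relation for the rows \(k<i<i+1\) reads
\[
[R,i|S]\,[R,k,i+1|S,k]
=[R,k|S]\,[R,i,i+1|S,k]+[R,i+1|S]\,[R,k,i|S,k].
\]
Dropping the first product on the right gives \(\rho_k\ge\rho_{k+1}\). Since
\(\rho_1=M_{i,i}/M_{i+1,i}\) and \(\rho_i=Q/Q'\), this proves
\eqref{eq:two}.

Multiplying the two inequalities and using \(PQ\ge P'Q'>0\), we obtain
\(M_{i,i}M_{i+1,i+1}\ge M_{i,i+1}M_{i+1,i}\). By the Desnanot--Jacobi
identity, the difference of these two products is \(M_0\det C\).
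\end{proof}

\section{Characterization of the Hadamard core}\label{sec:core}

Call a matrix \emph{admissible} if it satisfies condition (iii) of
Theorem~\ref{thm:core}. Submatrices of an admissible matrix are admissible.
The cases \(k=1,2\) say that its entries and its \(2\times2\) minors are
nonnegative. The theorem will follow from the next statement, which includes
Oppenheim's inequality; for matrices in the core, that inequality is due to
\cite{CFJ}.

\begin{proposition}\label{prop:main}
If \(A\) is admissible and \(B\) is TN, both of size \(n\times n\), then
\[
\det(A\circ B)\ge a_{11}\cdots a_{nn}\det B\ge0.
\]
\end{proposition}

We use induction on \(n\), the case \(n=1\) being clear. In the next two
lemmas, \(A\) is admissible of order \(n\ge2\), and
Proposition~\ref{prop:main} is assumed for all smaller orders. In
particular,
\begin{equation}\label{eq:proper}
\text{all proper minors of \(A\circ B\) are nonnegative whenever \(B\) is TN.}
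\end{equation}

\subsection{Absorbing a block into the multiplier}

\begin{lemma}\label{lem:absorb}
If \(T\) and \(U\) are TN of orders \(i\) and \(n-i\), where \(1\le i<n\),
then \(\det(A\circ(T\diamond U))\ge0\).
\end{lemma}

\begin{proof}
Write \(f(T,U)=\det(A\circ(T\diamond U))\). Fix a TN matrix \(U\), and let
\(A_U\) be obtained from \(A[I|I]\) by replacing the entries \(a_{iq}\) of
its last row with
\[
\det(A[J|J]\circ U)\,a_{iq}-\det(A[J'|J]\circ U)\,a_{i+1,q}.
\]
By \eqref{eq:glue} and linearity in the last row,
\(f(T,U)=\det(A_U\circ T)\).

Consider a submatrix \(A_U[R|S]\) of order \(k<i\), and let \(W\in\W_k\). If
\(i\notin R\), it is a submatrix of \(A\), so
\(\det(A_U[R|S]\circ W)\ge0\). If \(i\in R\), then \eqref{eq:glue}, applied
to \(A[R\cup J|S\cup J]\), gives
\[
\det(A_U[R|S]\circ W)=\det\bigl(A[R\cup J|S\cup J]\circ(W\diamond U)\bigr).
\]
This is nonnegative by the induction hypothesis, since its order is
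\(k+n-i<n\). Hence \(A_U\) is admissible as soon as \(f(W,U)\ge0\) for all
\(W\in\W_i\). Applying the induction hypothesis to \(A_U\), we conclude that,
for every TN matrix \(U\),
\begin{equation}\label{eq:left}
f(W,U)\ge0\ \text{ for all }W\in\W_i
\quad\Longrightarrow\quad f(T,U)\ge0\ \text{ for all TN }T.
\end{equation}

Next fix a TN matrix \(T\), and replace the entries \(a_{i+1,q}\) of the
first row of \(A[J|J]\) with
\[
\det(A[I|I]\circ T)\,a_{i+1,q}-\det(A[I'|I]\circ T)\,a_{iq}.
\]
The same argument, now with the submatrices \(A[I\cup R|I\cup S]\) and the
matrices \(T\diamond W\), gives
\begin{equation}\label{eq:right}
f(T,W)\ge0\ \text{ for all }W\in\W_{n-i}
\quad\Longrightarrow\quad f(T,U)\ge0\ \text{ for all TN }U.
\end{equation}

Since \(A\) is admissible, \(f\) is nonnegative on \(\W_i\times\W_{n-i}\).
By \eqref{eq:right}, we have \(f(W,U)\ge0\) for all \(W\in\W_i\) and all TN
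\(U\). Now \eqref{eq:left} finishes the proof.
\end{proof}

\subsection{Matrices with two equal rows}

\begin{lemma}\label{lem:equal}
If \(B\) is an \(n\times n\) TN matrix whose rows \(i\) and \(i+1\) are
equal, then \(\det(A\circ B)\ge0\).
\end{lemma}

\begin{proof}
Suppose first that \(a_{pq}=0\) for some \(p,q\) with \(|p-q|\le1\). We may
assume that \(A\) has no zero row or column. Say row \(p\) has a positive
entry to the right of \(a_{pq}\); the other case is symmetric. As the
\(2\times2\) minors are nonnegative, column \(q\) vanishes from row \(p\)
downwards. It therefore has a positive entry above row \(p\), and the
\(2\times2\) minors through this entry show that \(a_{p'q'}=0\) for all
\(p'\ge p\) and \(q'\le q\). If \(p\le q\), this zero block forces
\(\det(A\circ B)=0\). If \(p=q+1\), then \(A\circ B\) is block triangular,
and its determinant is nonnegative by \eqref{eq:proper}.

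Now suppose that \(a_{pq}>0\) whenever \(|p-q|\le1\). We apply
Lemma~\ref{lem:cut} to \(C=A\circ B\), whose proper minors are nonnegative
by \eqref{eq:proper}. Put \(T=B[I|I]\) and \(U=B[J|J]\). The equality of the
two rows gives \(B[I'|I]=T\) and \(B[J'|J]=U\). Hence, by \eqref{eq:glue} and
Lemma~\ref{lem:absorb},
\[
PQ-P'Q'=\det\bigl(A\circ(T\diamond U)\bigr)\ge0.
\]
So \(\det C\ge0\) provided that \(P'Q'M_0\ne0\).

Let \(B^-\) be the \((n-1)\times n\) matrix obtained by deleting one of the
equal rows, and regard \(P'\), \(Q'\), and \(M_0\) as polynomials in its
entries. Each of these minors uses at most one of the equal rows, so
different permutations contribute different monomials to it. The coefficient
of the diagonal monomial is a product of entries \(a_{pq}\) with
\(|p-q|\le1\), and is positive. Thus \(P'Q'M_0\) is a nonzero polynomial.
The TP matrices \(B^-\) form an open set, so by (T2) those with
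\(P'Q'M_0\ne0\) are dense among the TN ones. For each of them \(B\) is TN by
(T1), and the lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By (T2), we may assume that \(B\) is nonsingular. Write
\(B=L_1\cdots L_sD\) as in (T3). Suppose that \(s\ge1\), and put
\(B'=L_2\cdots L_sD\). Then \(B\) arises from \(B'\) by adding \(t>0\) times
row \(p'\) to an adjacent row \(p\). By linearity in row \(p\),
\[
\det(A\circ B)=\det(A\circ B')+t\det(A\circ B''),
\]
where \(B''\) is \(B'\) with row \(p\) replaced by a copy of row \(p'\). The
matrix \(B''\) is TN by (T1), so Lemma~\ref{lem:equal} gives
\(\det(A\circ B)\ge\det(A\circ B')\). Removing the factors one at a time, we
arrive at
\[
\det(A\circ B)\ge\det(A\circ D)=a_{11}\cdots a_{nn}\det B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Clearly (i) implies (ii). To deduce (iii) from (ii), place \(W\) in the rows
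and columns occupied by \(X\), and fill the other positions with zeros; the
resulting \((0,1)\)-matrix is TN by (T1). Finally, if (iii) holds and \(B\)
is TN, then Proposition~\ref{prop:main} applies to every square submatrix of
\(A\circ B\).
\end{proof}

\begin{remark}
The proof treats each minor separately. Hence Theorem~\ref{thm:core} also
holds for infinite matrices. Likewise, multiplication by \(A\) preserves
nonnegativity of all minors of order at most \(r\) if and only if (iii) holds
for \(k\le r\).
\end{remark}

\subsection{The number of tests}

\begin{corollary}\label{cor:contig}
A matrix \(A\) with positive entries lies in the Hadamard core if and only if
condition \textup{(iii)} holds for its contiguous square submatrices.
\end{corollary}

\begin{proof}
Assume the contiguous conditions. We show by induction on \(k\) that all
submatrices of order \(k\) are admissible. If this is known for smaller
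orders, then the contiguous submatrices of order at most \(k\) are
admissible. For TP \(B\), Proposition~\ref{prop:main} shows that the
contiguous minors of \(A\circ B\) of order at most \(k\) are positive. By
(T4) and (T2), all minors of \(A\circ B\) of order \(k\) are nonnegative for
every TN \(B\). Taking for \(B\) a member of \(\W_k\) padded with zeros
completes the induction.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every \(n\ge3\) and \(W\in\W_n\), there is an \(n\times n\) matrix \(A\)
that satisfies all inequalities in \textup{(iii)} except
\(\det(A\circ W)\ge0\).
\end{proposition}

\begin{proof}
Let \(K\) be the tridiagonal matrix with diagonal \((1,2,\dots,2,1)\) and
with ones next to the diagonal. Up to conjugation by signs, it is the
Laplacian of a path. Hence \(\det K=0\), its proper principal minors are
positive, and its \((p,q)\) cofactor is \((-1)^{p+q}\). For small
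\(\varepsilon>0\), form \(A\) from \(K\) by subtracting \(\varepsilon^{3/2}\)
from the \((1,1)\) entry and inserting \(\varepsilon\) at every position with
\(|p-q|=2\) and \(w_{pq}=0\). For \(W'\in\W_n\),
\[
\det(A\circ W')=d\varepsilon-\varepsilon^{3/2}+O(\varepsilon^2),
\]
where \(d\) is the number of indices \(p\) with
\(w'_{p,p+2}\ne w_{p,p+2}\). This is negative exactly for \(W'=W\).

Let \(p<p'\) and \(q<q'\). If \(a_{pq'}a_{p'q}\ne0\), then \(a_{pq}\) and
\(a_{p'q'}\) lie on the three central diagonals. The ratio
\(a_{pq'}a_{p'q}/(a_{pq}a_{p'q'})\) is then \(O(\varepsilon)\), unless
\((p,p')=(q,q')=(p,p+1)\), in which case it is less than \(1\). In
particular, the \(2\times2\) minors of \(A\) are nonnegative.

Now let \(X=(x_{st})\) be a submatrix of order \(k<n\), and let
\(W'\in\W_k\). By the preceding paragraph, the products
\(x_\pi=\prod_sx_{s,\pi(s)}\) are nonincreasing in the Bruhat order on
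permutations. If \(x_{\mathrm{id}}=0\), they all vanish. Otherwise, divide
\(\{1,\dots,k\}\) into intervals by cutting between \(s\) and \(s+1\) unless
\(X[s,s+1|s,s+1]\) is a contiguous principal submatrix of \(A\). A
permutation \(\pi\) that does not preserve these intervals lies above the
transposition at some cut, so \(x_\pi/x_{\mathrm{id}}=O(\varepsilon)\). Hence
\(\det(X\circ W')/x_{\mathrm{id}}\) tends to a product of proper principal
minors of \(K\), each divided by the product of its diagonal entries. This
limit is positive.
\end{proof}

\section{Characterization of PF multipliers}\label{sec:pf}

By the theorem of Aissen, Edrei, Schoenberg, and Whitney \cite{AESW}, a
nonzero sequence is PF if and only if its generating function has the form
\begin{equation}\label{eq:aesw}
Cz^le^{\gamma z}\prod_i\frac{1+\alpha_iz}{1-\beta_iz},\qquad
C>0,\quad \alpha_i,\beta_i,\gamma\ge0,\quad
\sum_i(\alpha_i+\beta_i)<\infty,
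\end{equation}
with an integer \(l\ge0\). The nonzero members of \(\LP\) are the functions
\eqref{eq:aesw} without poles. Termwise limits of PF sequences are PF.

\subsection{Convexity of consecutive ratios}
Let \(\K\) be the set of positive sequences \((b_k)_{k\ge0}\) whose ratios
\(r_k=b_{k+1}/b_k\) are nonincreasing and convex, that is,
\[
r_{k-1}\ge r_k,\qquad r_{k-1}-2r_k+r_{k+1}\ge0\qquad(k\ge1).
\]
We identify sequences with their generating series. For real-rooted
polynomials, convexity of the ratios is a cubic inequality of Hillion and
Johnson \cite{HJ}. We need it in the presence of poles.

\begin{lemma}\label{lem:convex}
The set \(\K\) is closed under multiplication by \(1+\alpha z\) and by
\((1-\beta z)^{-1}\), for \(\alpha,\beta>0\). Consequently, every nonzero PF
sequence is a termwise limit of series \(z^lB(z)\) with \(B\in\K\).
\end{lemma}

\begin{proof}
Rescaling \(z\), we may take \(\alpha=1\) or \(\beta=1\). Both cases rest on
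the inequality
\begin{equation}\label{eq:sigma}
\frac1{2-\sigma}-2\sigma+\Bigl(2-\frac1\sigma\Bigr)
=-\frac{2(1-\sigma)^3}{\sigma(2-\sigma)}\le0,\qquad 0<\sigma\le1.
\end{equation}

Put \(u_k=1+r_k\) and \(u_{-1}=\infty\). After multiplication by \(1+z\), the
ratios are \(r'_k=u_k(1-1/u_{k-1})\), and they are nonincreasing. Fix
\(k\ge1\), and let \(\sigma=u_k/u_{k-1}\). From
\(u_{k-2}\ge2u_{k-1}-u_k\) and \(u_{k+1}\ge2u_k-u_{k-1}\), we get
\[
r'_{k-1}\ge u_{k-1}-\frac1{2-\sigma},\qquad r'_k=u_k-\sigma,\qquad
r'_{k+1}\ge2u_k-u_{k-1}-\Bigl(2-\frac1\sigma\Bigr).
\]
By \eqref{eq:sigma}, \(r'_{k-1}-2r'_k+r'_{k+1}\ge0\).

After multiplication by \((1-z)^{-1}\), the ratios are \(1+s_k\), where
\(s_k=b_{k+1}/(b_0+\dots+b_k)\). With \(s_{-1}=\infty\), we have
\begin{equation}\label{eq:rs}
r_k=s_k+\frac{s_k}{s_{k-1}}.
\end{equation}
Thus \(s_k=r_k/(1+1/s_{k-1})\), and \((s_k)\) is nonincreasing by induction.
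Suppose that \(k\ge1\) is the least index with \(s_{k-1}-2s_k+s_{k+1}<0\), and
let \(\sigma=s_k/s_{k-1}\). Then \(s_{k+1}/s_k<2-1/\sigma\), while
\(s_{k-1}/s_{k-2}\le1/(2-\sigma)\) by minimality. Now \eqref{eq:sigma} and
\eqref{eq:rs} give \(r_{k-1}-2r_k+r_{k+1}<0\), a contradiction.

Finally, \(e^{\gamma z}\in\K\) for \(\gamma>0\), since its ratios are
\(\gamma/(k+1)\). The last assertion follows by truncating the product in
\eqref{eq:aesw} and, if necessary, letting \(\gamma\) decrease to \(0\).
\end{proof}

\subsection{Polynomials with real-rooted remainders}
We locate zeros by a sign test in the manner of Hutchinson \cite{Hutchinson}.
The power-sum inequality used at the start of the proof appears in
\cite{NV}.

\begin{proposition}\label{prop:finite}
Let \(\lambda_0,\dots,\lambda_N>0\), and suppose that
\(\sum_{k=l}^N\lambda_kz^k\) is real-rooted for \(0\le l\le N\). Then
\(\sum_{k=0}^N\lambda_kb_kz^k\) is real-rooted for every \(b\in\K\).
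\end{proposition}

\begin{proof}
We may assume that \(N\ge2\). Put \(\lambda_k=0\) for \(k>N\), and let
\(x_k=\lambda_{k-1}\lambda_{k+1}/\lambda_k^2\) for \(1\le k\le N\). Fix
\(1\le k<N\), and write
\[
\sum_{j\ge0}\lambda_{k-1+j}z^j=\lambda_{k-1}\prod_i(1+\alpha_iz),\qquad
\alpha_1\ge\alpha_2\ge\dots>0.
\]
There are at least two factors. By Newton's identities, the power sums
\(p_\nu=\sum_i\alpha_i^\nu\) satisfy
\[
p_1=\lambda_k/\lambda_{k-1},\qquad p_2=p_1^2(1-2x_k),\qquad
p_3=p_1^3(1-3x_k+3x_k^2x_{k+1}).
\]
The inequality \(p_2^2\le p_1p_3\) becomes \(x_k(4-3x_{k+1})\le1\). As
\(x_N=0\), downward induction shows that all \(x_k\) are at most \(1/3\).
Therefore
\[
\frac{\lambda_{k+1}}{\lambda_k}=p_1x_k\le\frac{p_2}{p_1}\le\alpha_1<p_1
=\frac{\lambda_k}{\lambda_{k-1}}.
\]
Put \(t_j=\lambda_{k-1+j}\alpha_1^{-j}\). Then \(t_2\le t_1\), and
\begin{equation}\label{eq:t}
\sum_{j\ge0}(-1)^jt_j=0,\qquad t_{j+1}\le3^{1-j}t_j\quad(j\ge1).
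\end{equation}

Next let \(r=b_k/b_{k-1}\), and define \(\delta_j\) by
\(b_{k-1+j}=b_{k-1}r^j(1-\delta_j)\). Since the ratios of \(b\) are
nonincreasing, \(0=\delta_0=\delta_1\le\delta_2\le\dots<1\). The ratios
\((1-\delta_{j+1})/(1-\delta_j)\) form a convex sequence that starts with
\(1\) and \(1-\delta_2\), so they are at least \(1-j\delta_2\). Hence
\[
\delta_{j+1}\le\delta_j+j\delta_2\le(j+1)\delta_j\le3^{j-1}\delta_j
\qquad(j\ge2).
\]
By \eqref{eq:t}, the numbers \(t_j\delta_j\) are nonincreasing for \(j\ge2\),
and so
\begin{equation}\label{eq:tail}
\sum_{j\ge0}(-1)^jt_j(1-\delta_j)=-\sum_{j\ge2}(-1)^jt_j\delta_j\le0.
\end{equation}

Put \(c_m=\lambda_mb_m\), \(g(z)=\sum_mc_mz^m\), and \(y_k=1/(\alpha_1r)\).
The bounds on \(\alpha_1\) give
\begin{equation}\label{eq:y}
c_{k-1}/c_k<y_k\le c_k/c_{k+1}.
\end{equation}
By \eqref{eq:tail}, the terms with \(m\ge k-1\) make a nonnegative
contribution to \((-1)^kg(-y_k)\). The other terms contribute
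\(c_{k-2}y_k^{k-2}-c_{k-3}y_k^{k-3}+\cdots\). This is nonnegative too, because
\((c_m)\) is log-concave, so that \(c_my_k^m\) increases for \(m\le k\) by
\eqref{eq:y}.

Take \(y_0=0\) and \(y_N\) large. Then \(y_0<y_1<\dots<y_N\) by \eqref{eq:y},
and \((-1)^kg(-y_k)\ge0\) for \(0\le k\le N\). Let \(h\) be the polynomial of
degree at most \(N\) with \(h(-y_k)=(-1)^k\). For every \(\varepsilon>0\), the
polynomial \(g+\varepsilon h\) has \(N\) zeros in \([-y_N,0]\). Letting
\(\varepsilon\to0\) shows that \(g\) is real-rooted.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
Geometric sequences are PF multipliers by \eqref{eq:aesw}. Suppose that
\(\lambda\) satisfies \eqref{eq:rem}, and let \(b\) be a nonzero PF sequence.
The diagonal operator
\[
z^k\longmapsto\frac{N(N-1)\cdots(N-k+1)}{N^k}\,z^k
\]
sends each function in \(\LP\) to a rescaled Jensen polynomial, which again
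lies in \(\LP\) \cite{PS}. It commutes with taking remainders, and it tends
termwise to the identity as \(N\to\infty\). We may therefore assume that
\(\lambda\) has finite support, which is then an interval. By
Lemma~\ref{lem:convex}, we may also assume that \(b\) is \(z^lB(z)\) with
\(B\in\K\). If \(\lambda\circ b\ne0\), discard all indices before its first
nonzero term and shift the indices to start at \(0\). This preserves both
\eqref{eq:rem} and membership in \(\K\). Proposition~\ref{prop:finite} now
shows that \(\lambda\circ b\) is PF.

Conversely, let \(\lambda\) be a nonzero PF multiplier. Multiplying it termwise
with \(z^l/(1-z)\) shows that all its remainders are PF. If its generating
function is entire, this is \eqref{eq:rem}. The case of a pole was settled in
\cite{KV1}; we include a short argument.

Write the generating function as \(z^l\Phi(z)\) with \(\Phi(0)>0\), in the
form \eqref{eq:aesw}. Its termwise product with \(z^{l+1}/(1-z)^2\) is
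\(z^{l+1}\Phi'(z)\). This function has the form \eqref{eq:aesw} as well, so
\[
\frac{z\Phi'(z)}{\Phi(z)}=\gamma z+\sum_i\frac{\alpha_iz}{1+\alpha_iz}
+\sum_i\frac{\beta_iz}{1-\beta_iz}
\]
has no positive zero. Between two consecutive poles it would run from
\(-\infty\) to \(+\infty\). Hence \(\Phi\) has a single pole, of some order
\(m\), and after rescaling we may place it at \(1\). The displayed function is
then negative on \((1,\infty)\). Letting \(z\to\infty\), we see that
\(\gamma=0\) and that at most \(m\) of the \(\alpha_i\) are nonzero. Thus
\(\lambda_k\) agrees, for large \(k\), with a polynomial of degree \(m-1\).

Put \(x_k=\lambda_{k-1}\lambda_{k+1}/\lambda_k^2\). Since the remainder
starting at \(k-1\) is PF,
\[
0\le\det\begin{pmatrix}\lambda_k&\lambda_{k+1}&\lambda_{k+2}\\
\lambda_{k-1}&\lambda_k&\lambda_{k+1}\\0&\lambda_{k-1}&\lambda_k\end{pmatrix}
=\lambda_k^3\bigl((1-x_k)^2-x_k^2(1-x_{k+1})\bigr).
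\]
If \(m\ge2\), then \(1-x_k\sim(m-1)/k^2\), which contradicts this inequality.
So \(\lambda_k\) is eventually equal to a constant \(C>0\). If \(j\) were the
last index with \(\lambda_j\ne C\), the termwise product with \(z^je^z\) would
be \(z^j(Ce^z+\lambda_j-C)\), which has nonreal zeros. Hence
\(\lambda_k=C\) for all \(k\ge0\). Undoing the rescaling, we find that
\(\lambda\) is geometric.
\end{proof}

\section{The Gaussian kernel}\label{sec:gauss}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let \(\theta(z)\) be the series in \eqref{eq:theta}. Its remainder starting at
\(l\) is \(q^{-l^2/2}z^l\theta(q^{-l}z)\). Part (a) is therefore immediate from
Theorem~\ref{thm:pf} and \eqref{eq:theta}.

For (b), put \(x=1/q\). Every contiguous submatrix of \(G_n\) of order \(k\)
is obtained from \(G_k\) by positive scalings of the rows and columns. By
Corollary~\ref{cor:contig}, we must decide when \(\det(G_k\circ W)\ge0\) for
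all \(k\) and all \(W\in\W_k\).

For a sequence \(\sigma=(\sigma_0,\sigma_1,\dots)\) with \(\sigma_0\ne0\), let
\(G_k(\sigma)\) be \(G_k\) with the entries of its first column multiplied by
\(\sigma_0,\dots,\sigma_{k-1}\). Put \(s=\sigma_1/\sigma_0\). Since \(E_1\)
commutes with \(E_3,E_4,\dots\), every \(W\in\W_k\) with \(k\ge2\) equals
\((1\oplus W')E_1\) or \(E_1(1\oplus W')\) for some \(W'\in\W_{k-1}\). In the
first case, the first row of \(W\) is \((1,1,0,\dots,0)\) and its first two
columns agree. One column operation gives
\begin{equation}\label{eq:col}
\det(G_k(\sigma)\circ W)=\sigma_0\det(G_{k-1}(\sigma')\circ W'),\qquad
\sigma'_m=1-x^{m+1}\sigma_{m+1}/\sigma_0.
\end{equation}
In the second case, one row operation followed by transposition gives
\begin{equation}\label{eq:row}
\det(G_k(\sigma)\circ W)=\sigma_0\det\bigl(G_{k-1}(\sigma')\circ(W')^{\mathsf T}\bigr),
\qquad\sigma'_m=1-x^{m+1}s.
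\end{equation}
Let
\[
\varphi(s)=\frac{1-x^2s}{1-xs},\qquad
D=(1+x^2)^2-4x=(1-x)(1-3x-x^2-x^3).
\]
The function \(\varphi\) increases on \((0,1/x)\), and \(D\ge0\) exactly when
\(q\ge q_*\).

Suppose that \(q\ge q_*\), and let \(s_*\) be the smaller root of
\(xs^2-(1+x^2)s+1\). Then \(\varphi(s_*)=s_*\) and \(1<s_*\le x^{-1/2}\). We
claim that both steps preserve the conditions
\begin{equation}\label{eq:inv}
x\le\sigma_0\le\sigma_1\le\dots\le1,\qquad\sigma_1/\sigma_0\le s_*.
\end{equation}
Indeed, \(\sigma'_0=1-xs\ge1-\sqrt{x}\ge x\), because \(x<1/3\). The sequence
\(\sigma'\) is bounded by \(1\), and it is nondecreasing because
\(x\sigma_{m+2}\le x\le\sigma_{m+1}\). Finally,
\(\sigma'_1/\sigma'_0\le\varphi(s)\le s_*\). The constant sequence \(1\)
satisfies \eqref{eq:inv}, so each \(\det(G_k\circ W)\) is a product of
positive numbers.

Suppose now that \(1<q<q_*\). Choose \(W_k\in\W_k\) so that step
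\eqref{eq:row} is used every time, and put \(d_k=\det(G_k\circ W_k)\) and
\(d_0=1\). Each step produces the pivot \(1-xs\) and replaces \(s\) by
\(\varphi(s)\). Since
\[
1-x\varphi(s)=1-x^2-\frac{x(1-x)}{1-xs},
\]
we obtain
\[
d_0=d_1=1,\qquad d_{k+1}=(1-x^2)d_k-x(1-x)d_{k-1}\quad(k\ge1).
\]
This derivation is valid for small \(x\), where no pivot vanishes. The
recurrence is a polynomial identity in \(\sqrt{x}\), so it holds for all
\(x>0\). Its characteristic polynomial has discriminant \(D<0\). Hence
\(d_k<0\) for some \(k\), and \(G_k\) is not in the Hadamard core.
\end{proof}

\end{document}
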